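\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand*{\FF}{\mathbf{F}}
\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\Zp}{\ZZ_{(p)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[On the kernel of restriction]{On the kernel of restriction in the $p$-typical de\thinspace Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

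\begin{abstract}
Let $p$ be an odd prime. Davis described the absolute de\thinspace Rham-Witt complex over $W(k)$ by means of an exact sequence for the kernel of restriction in degree one. Davis and Patchkoria established this sequence for $p$-torsion-free perfectoid rings and for rings of integers in algebraic extensions of $\QQ_p$. We describe the whole complex over every $\delta$-ring, and we compute the kernel of restriction, in every degree, over every $p$-torsion-free $\Zp$-algebra. We deduce that the sequence is exact for all $p$-torsion-free regular rings, valuation rings and reduced local complete intersections. We also show that it fails for a finite flat complete intersection and for a normal Gorenstein domain.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime and let $B$ be a $\Zp$-algebra. The absolute de\thinspace Rham-Witt complex $W_\cdot\Omega^\bullet_B$ of Hesselholt and Madsen \cite{HM04} is a tower of differential graded rings whose first level is the de\thinspace Rham complex $\Omega^\bullet_B$. Our goal is to determine what is added at each later level, that is, to compute the kernel of the restriction map $R\colon W_{n+1}\Omega^q_B\to W_n\Omega^q_B$.

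For every $B$, this kernel consists of the elements $V^n\alpha+dV^n\beta$ with $\alpha\in\Omega^q_B$ and $\beta\in\Omega^{q-1}_B$. The problem is to find the relations among them. The identities $V^nd=p^ndV^n$ and $dV^nd=0$ supply some, so we put
\[
M^q_n(B)=\frac{\Omega^q_B\oplus\Omega^{q-1}_B}{\{(-d\epsilon,\ p^n\epsilon+d\gamma)\mid \epsilon\in\Omega^{q-1}_B,\ \gamma\in\Omega^{q-2}_B\}}.
\]
The remaining relations form the group $N^q_n(B)$ defined by the exact sequence
\[
0\to N^q_n(B)\to M^q_n(B)\xrightarrow{V^n+dV^n}W_{n+1}\Omega^q_B\xrightarrow{R}W_n\Omega^q_B\to0 .
\]
If $B$ is $p$-torsion-free, then $N^1_n(B)=0$ if and only if the sequence
\begin{equation}\tag{$*$}\label{star}
0\to B\xrightarrow{(-d,\,p^n)}\Omega^1_B\oplus B\xrightarrow{V^n+dV^n}W_{n+1}\Omega^1_B\xrightarrow{R}W_n\Omega^1_B\to0
\end{equation}
is exact.

For smooth algebras over a perfect field of characteristic $p$, the relations were found by Illusie \cite[Section~I.3]{Ill79}. In mixed characteristic, logarithmic versions of \eqref{star} were proved with topological methods by Hesselholt and Madsen for complete discrete valuation rings \cite[Section~3]{HM03}, and by Hesselholt for their integral closures \cite[Proposition~2.2.1]{Hes06}. Geisser and Hesselholt \cite{GH06} computed the logarithmic complex modulo $p$ for smooth schemes over a discrete valuation ring.

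Davis \cite[Theorems A and B]{Dav19} described $W_n\Omega^\bullet_{W(k)}$ for a perfect ring $k$, and proved that \eqref{star} is exact for $W(k)$ and for certain perfectoid rings. The strongest result on \eqref{star} that we know is due to Davis and Patchkoria \cite[Theorem~B]{DP}. It says that the sequence is exact if $B$ is a $p$-torsion-free perfectoid ring or the ring of integers in an algebraic extension of $\QQ_p$. We know of no earlier example of a $p$-torsion-free ring for which it fails.

Our first result extends Davis's description from $W(k)$ to all $\delta$-rings, with no hypothesis on finiteness, torsion or the Frobenius lift. A $\delta$-ring $A$ comes with a ring homomorphism $s\colon A\to W(A)$, and hence with maps of differential graded rings $s\colon\Omega^\bullet_A\to W_n\Omega^\bullet_A$.

\begin{maintheorem}\label{A}
Let $A$ be a $\delta$-ring over $\Zp$. Then $N^q_n(A)=0$ for all $n$ and $q$, and the map
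\[
\Phi\colon\bigoplus_{j=0}^{n-1}M^q_j(A)\to W_n\Omega^q_A,\qquad (\alpha_j,\beta_j)_j\mapsto\sum_j\big(V^js(\alpha_j)+dV^js(\beta_j)\big),
\]
is an isomorphism.
\end{maintheorem}

Here $M^q_0(A)\cong\Omega^q_A$. The products and the operators $F$ and $V$ are given in Remark~\ref{operators}.

Our main result computes $N^q_n(B)$ for an arbitrary $p$-torsion-free ring, by a recursion in which no Witt vectors appear. Write $B=P/I$, where $P$ is a polynomial algebra over $\Zp$ in any set of variables. Let $\varphi$ be the endomorphism of $P$ which raises each variable to the $p$-th power, and let $F=p^{-r}\varphi$ on $\Omega^r_P$. For a fixed $q\geq1$, define subgroups of $\Omega^{q-1}_P$ by
\begin{gather*}
J=\{\theta\in I\Omega^{q-1}_P\mid d\theta\in I\Omega^q_P\},\qquad Q_j=p^{2j}\Omega^{q-1}_P+p^jd\Omega^{q-2}_P,\\
\Theta_0=J,\qquad \Theta_j=J\cap(F\Theta_{j-1}+Q_j)\quad\text{for } j\geq1 .
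\end{gather*}

\begin{maintheorem}\label{B}
Let $B=P/I$ be $p$-torsion-free and let $n,q\geq1$. Then $N^q_n(B)$ consists of the classes
\[
\big(p^{-2n}\,dF\theta,\ -p^{-n}F\theta\big),\qquad\theta\in\Theta_{n-1},
\]
where the divisions are possible, and unique, in $\Omega^\bullet_P/I\Omega^\bullet_P$. Such a class is zero if and only if $F\theta\in J+Q_n$. Thus
\[
N^q_n(B)\cong(F\Theta_{n-1}+J+Q_n)/(J+Q_n).
\]
\end{maintheorem}

For example, \eqref{star} is exact for $n=1$ if and only if $\varphi(J)\subseteq J+p^2P$, where $J$ is the ideal of polynomials which lie in $I$ together with all their partial derivatives. The quotient $J/I^2$ is the first homology of the cotangent complex $L_B$, and this leads to the following.

\begin{maintheorem}\label{C}
\leavevmode
\begin{enumerate}
\item Let $B$ be $p$-torsion-free. If $H_1(L_B)$ is $p$-divisible, then \eqref{star} is exact for every $n\geq1$. This applies if $B$ is
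\begin{enumerate}
\item noetherian, reduced and locally a complete intersection, for instance regular; or
\item a valuation ring; or
\item perfectoid, or more generally reduced and of the form $A/\mathfrak a$, where $A$ is smooth over $W(k)$ for a perfect ring $k$ and $\mathfrak a/\mathfrak a^2$ is a projective $B$-module.
\end{enumerate}
\item If $B$ is smooth over a $\delta$-ring or over a $p$-torsion-free perfectoid ring, then $N^q_n(B)=0$ for all $n$ and $q$.
\end{enumerate}
\end{maintheorem}

Both cases of \cite[Theorem~B]{DP} are contained in part (1). The divisibility condition has a precedent in \cite[Theorem~A.2]{DP}, which proves it for perfectoid rings, relative to $\ZZ_p$.

Our last result shows that in (1)(a) one can neither drop reducedness, nor replace complete intersections by normal Gorenstein rings, nor pass to degree two.

\begin{maintheorem}\label{D}
For every odd prime $p$ there are $p$-torsion-free, finitely generated $\Zp$-algebras of each of the following kinds:
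\begin{enumerate}
\item a complete intersection, finite over $\Zp$, for which \eqref{star} fails for every $n\geq1$;
\item a normal Gorenstein domain for which \eqref{star} fails for every $n\geq1$;
\item a discrete valuation ring with $N^2_1\neq0$.
\end{enumerate}
\end{maintheorem}

We take from \cite{Dav19} the idea of splitting the tower with $s$, and the strategy of passing to a quotient ring by comparing $s$ with the Teichm\"uller map. We apply that strategy to a polynomial presentation of $B$. In that setting the kernel of $W_n\Omega^\bullet_P\to W_n\Omega^\bullet_B$ can be described through ghost components, and the relations become congruences of the kind found in Dwork's lemma, with the modulus $p^j$ replaced by $Q_j$. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{delta section}, \ref{quotient section}, \ref{applications} and \ref{examples}, respectively. We do not treat the prime $2$.

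\subsection*{Notation}
The prime $p$ is odd, and all rings are commutative $\Zp$-algebras. Differentials and cotangent complexes are taken over $\ZZ$ unless a base is shown, and $\Omega^q_B=0$ for $q<0$. The letter $R$ always denotes restriction. For an ideal $I\subseteq A$, we write $W_n(I)$ for the kernel of $W_n(A)\to W_n(A/I)$.

\section{Background on the de\thinspace Rham-Witt complex}

A Witt complex over $B$ is a pro-system of differential graded rings which receives $W_\cdot(B)$. It carries ring maps $F$ and additive maps $V$, compatible with those on Witt vectors, which satisfy
\[
V(F(x)y)=xV(y),\quad FV=p,\quad FdV=d,\quad Fd[b]=[b]^{p-1}d[b].
\]
By \cite[Lemma~1.2.1]{HM04}, these relations imply
\[
dF=pFd,\quad Vd=pdV,\quad V(x_0\,dx_1\cdots dx_m)=V(x_0)\,dV(x_1)\cdots dV(x_m).
\]
The initial Witt complex is $W_\cdot\Omega^\bullet_B$. Its $n$-th level is generated as a differential graded ring by $W_n\Omega^0_B=W_n(B)$, and its first level is $\Omega^\bullet_B$; see \cite{HM04}. We need three further results of Hesselholt and Madsen.

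\begin{theorem}\label{HM}
Let $n\geq1$.
\begin{enumerate}
\item \textup{(\cite[Lemma~3.2.4]{HM03}; see also \cite[Section~1]{Dav19}.)} The kernel of the surjection $R\colon W_{n+1}\Omega^q_B\to W_n\Omega^q_B$ is $V^n\Omega^q_B+dV^n\Omega^{q-1}_B$.
\item \textup{(\cite[Example~1.2.4]{HM04}.)} The element $dV^n(1)\in W_{n+1}\Omega^1_{\Zp}$ has order $p^n$.
\item \textup{(\cite[Theorem~B]{HM04}.)} For any ring $S$, each element of $W_{n+1}\Omega^q_{S[x]}$ is uniquely a finite sum
\[
\sum_{l\geq0}[x]^la_l+\sum_{l\geq1}[x]^{l-1}d[x]\,b_l+\sum_{i=1}^n\sum_{j\geq1,\ p\nmid j}\big(V^i([x]^ja_{i,j})+dV^i([x]^jb_{i,j})\big),
\]
where $a_l,a_{i,j}$ have degree $q$ and $b_l,b_{i,j}$ have degree $q-1$ in $W_\cdot\Omega^\bullet_S$, at the appropriate levels.
\end{enumerate}
\end{theorem}

The following definition is modeled on \cite[Section~3.2]{HM03} and \cite[Section~4]{Dav19}.

\begin{definition}
For $n\geq0$, put $C^q(B)=\Omega^q_B\oplus\Omega^{q-1}_B$ and define
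\begin{align*}
h_n&\colon C^{q-1}(B)\to C^q(B),& h_n(\epsilon,\gamma)&=(-d\epsilon,\ p^n\epsilon+d\gamma),\\
\iota_n&\colon C^q(B)\to W_{n+1}\Omega^q_B,& \iota_n(\alpha,\beta)&=V^n\alpha+dV^n\beta .
\end{align*}
Then $\iota_nh_n=0$. We let $M^q_n(B)$ be the cokernel of $h_n$, and $N^q_n(B)$ the kernel of $\iota_n$ on $M^q_n(B)$.
\end{definition}

It is clear that $N^0_n(B)=0$ and $N^q_0(B)=0$. We let $y\in W_{n+1}(B)$ act on $C^q(B)$ by
\[
y\cdot(\alpha,\beta)=\big(F^n(y)\alpha-F^n(dy)\beta,\ F^n(y)\beta\big).
\]
The map $\iota_n$ is linear for this action by the Leibniz rule, and $h_n$ is linear because $dF^ny=p^nF^ndy$ and $dF^ndy=0$. In particular \eqref{star} is a sequence of $W_{n+1}(B)$-modules.

For an ideal $I\subseteq A$, the kernel of $\Omega^\bullet_A\to\Omega^\bullet_{A/I}$ is $I\Omega^\bullet_A+d(I\Omega^\bullet_A)$. In $M^q_n(A)$ we have $(d\eta,0)=(0,p^n\eta)$ and $(0,d\eta)=0$. It follows that
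\begin{equation}\label{M quotient}
M^q_n(A/I)=M^q_n(A)\big/\operatorname{image}\big(I\Omega^q_A\oplus I\Omega^{q-1}_A\big).
\end{equation}
The next lemma is well known; compare \cite{GH06} and \cite[Section~5]{Dav19}.

\begin{lemma}\label{dg ideal}
The kernel of the surjection $W_n\Omega^\bullet_A\to W_n\Omega^\bullet_{A/I}$ is the differential graded ideal $K_n$ generated by $W_n(I)$. These ideals are stable under $R$, $F$ and $V$.
\end{lemma}

\begin{proof}
Stability under $R$ is clear. Stability under $V$ follows from $Vd=pdV$ and the formula for $V(x_0\,dx_1\cdots dx_m)$. If $x=[g]+Vx'\in W_n(I)$, then $Fx\in W_{n-1}(I)$ and $Fdx=[g]^{p-1}d[g]+dx'$, which gives stability under $F$. Hence $W_\cdot\Omega^\bullet_A/K_\cdot$ is a Witt complex over $A/I$, and it receives a map from $W_\cdot\Omega^\bullet_{A/I}$. This map is inverse to the natural one, because both complexes are generated by the image of $W_\cdot(A)$.
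\end{proof}

\section{Results on polynomial and smooth algebras}

Call a ring $B$ \emph{good} if $N^q_n(B)=0$ for all $n$ and $q$. In this section we show that smooth algebras over good rings are good. Only Corollary~\ref{polynomial} is needed for Theorems \ref{A} and \ref{B}.

\begin{proposition}\label{one variable}
If $S$ is good, then so is $S[x]$.
\end{proposition}

\begin{proof}
Give $x$ and $dx$ weight one. The map $h_n$ preserves weights. A form of weight $k\geq1$ is uniquely $\alpha=x^k\alpha_1+x^{k-1}dx\,\alpha_2$ with $\alpha_1,\alpha_2\in\Omega^\bullet_S$. In these coordinates, the equation $(\alpha,\beta)=h_n(\epsilon,\gamma)$ reads
\begin{equation}\label{coordinates}
\begin{aligned}
\alpha_1&=-d\epsilon_1,&\alpha_2&=d\epsilon_2-k\epsilon_1,\\
\beta_1&=p^n\epsilon_1+d\gamma_1,\qquad&\beta_2&=p^n\epsilon_2+k\gamma_1-d\gamma_2 .
\end{aligned}
\end{equation}
Let $(\alpha,\beta)$ have weight $k$. If $k=p^nl$, the projection formula gives
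\begin{equation}\label{integral weight}
\iota_n(\alpha,\beta)=[x]^l\,\iota_n(\alpha_1,\beta_1)+[x]^{l-1}d[x]\,\iota_n(\alpha_2+l\beta_1,-\beta_2).
\end{equation}
Otherwise $k=p^uj$ with $u<n$ and $p\nmid j$; put $i=n-u$. Then
\[
V^u\alpha=[x]^jV^u\alpha_1+[x]^{j-1}d[x]\,V^u\alpha_2=[x]^j\iota_u(\alpha_1,-\alpha_2/j)+d\big([x]^jV^u\alpha_2/j\big).
\]
The same holds for $\beta$, and therefore
\begin{equation}\label{fractional weight}
\begin{aligned}
\iota_n(\alpha,\beta)={}&V^i\big([x]^j\iota_u(\alpha_1,-\alpha_2/j)\big)\\
&+dV^i\big([x]^j\iota_u(\beta_1+p^i\alpha_2/j,\ -\beta_2/j)\big).
\end{aligned}
\end{equation}
Different weights contribute to different coefficients in Theorem~\ref{HM}(3), and weight zero is covered by the hypothesis on $S$. So we may assume that $(\alpha,\beta)$ has weight $k\geq1$ and that both coefficients in \eqref{integral weight} or \eqref{fractional weight} vanish. We must show that $(\alpha,\beta)$ is in the image of $h_n$.

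In the case \eqref{integral weight}, we have $(\alpha_1,\beta_1)=h_n(\epsilon_1,\gamma_1)$ because $S$ is good. After subtracting an element of the form \eqref{coordinates}, we may assume $\alpha_1=\beta_1=0$. Then $(\alpha_2,-\beta_2)=h_n(\epsilon',\gamma')$ for some $\epsilon',\gamma'$, and \eqref{coordinates} holds with $\epsilon_1=\gamma_1=0$, $\epsilon_2=-\epsilon'$ and $\gamma_2=\gamma'$.

In the case \eqref{fractional weight}, we have $(\alpha_1,-\alpha_2/j)=h_u(\epsilon',\gamma')$. After subtracting \eqref{coordinates} with $\epsilon_1=\epsilon'$ and $\epsilon_2=-j\gamma'$, we may assume $\alpha=0$. Then $(\beta_1,-\beta_2/j)=h_u(\epsilon'',\gamma'')$, and \eqref{coordinates} holds with $\epsilon=0$, $\gamma_1=-\epsilon''$ and $\gamma_2=j\gamma''$.
\end{proof}

\begin{corollary}\label{polynomial}
A polynomial algebra over $\Zp$, in any set of variables, is good.
\end{corollary}

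\begin{proof}
We have $M^1_n(\Zp)=\ZZ/p^n$ and $M^q_n(\Zp)=0$ for $q\geq2$, so $\Zp$ is good by Theorem~\ref{HM}(2). Proposition~\ref{one variable} handles finitely many variables. In general, each element of $M^q_n$ comes from a subalgebra on finitely many of the variables, and this subalgebra is a retract.
\end{proof}

\begin{proposition}\label{smooth}
A smooth algebra over a good ring is good.
\end{proposition}

\begin{proof}
Let $B\to B'$ be \'etale, and write $W=W_{n+1}(B)$ and $W'=W_{n+1}(B')$. By theorems of van der Kallen, Borger and Hesselholt \cite[Section~1 and Theorem~C]{Hes15}, the map $W\to W'$ is \'etale, and
\[
W'\otimes_{W,F^n}B\cong B',\qquad W'\otimes_WW_{n+1}\Omega^q_B\cong W_{n+1}\Omega^q_{B'} .
\]
The module $C^q(B)$ is an extension of $\Omega^{q-1}_B$ by $\Omega^q_B$, and $W$ acts on these through $F^n$. Hence $W'\otimes_WC^q(B)\cong C^q(B')$. By flatness, $W'\otimes_WN^q_n(B)\cong N^q_n(B')$.

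Now let $B$ be smooth over a good ring $S$. Choose elements $f_i$ generating the unit ideal such that each $B[1/f_i]$ is \'etale over a polynomial algebra over $S$ in finitely many variables. By Proposition~\ref{one variable} and the previous paragraph, $B[1/f_i]$ is good. Since $W_{n+1}(B[1/f_i])$ is the localization of $W$ at $[f_i]$, the module $N^q_n(B)$ vanishes after inverting each $[f_i]$. These elements generate the unit ideal of $W$, so $N^q_n(B)=0$.
\end{proof}

\section{The de\thinspace Rham-Witt complex over a $\delta$-ring}\label{delta section}

A $\delta$-ring is a ring $A$ with a map $\delta\colon A\to A$ such that $a\mapsto[a]+V\delta(a)$ is a ring homomorphism $A\to W_2(A)$. The map $\varphi(a)=a^p+p\delta(a)$ is then a ring endomorphism. If $A$ is $p$-torsion-free, to give $\delta$ is the same as to give a lift of Frobenius $\varphi$.

We use the following facts from \cite{Joy85} and \cite[Section~2]{BS22}. Free $\delta$-rings are polynomial rings. The ring $W(A)$ is naturally a $\delta$-ring with $\varphi=F$. For a $\delta$-ring $A$, the projection $W(A)\to A$ has a unique section $s$ which is a map of $\delta$-rings, and $s(a)=[a]+V\delta(a)$ in $W_2(A)$. Finally, by \cite[Proposition~3.7.6]{BLM21}, there is a graded ring endomorphism $F$ of $\Omega^\bullet_A$ with $Fa=\varphi(a)$ and $Fda=a^{p-1}da+d\delta(a)$. It satisfies $dF=pFd$.

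The identity in the next proof is the one underlying the Frobenius in \cite{Hes15}.

\begin{lemma}\label{Fs}
The maps $s\colon\Omega^\bullet_A\to W_n\Omega^\bullet_A$ satisfy $Fs=sF$.
\end{lemma}

\begin{proof}
Since $s$ commutes with $\delta$, it is enough to show that
\[
D(x):=Fdx-x^{p-1}dx-d\delta(x)\in W_n\Omega^1_A
\]
vanishes for all $x\in W(A)$. The addition formula for $\delta$ shows that $D$ is additive, and $D([a])=0$ because $\delta([a])=0$. It remains to treat $x=Vy$. Here $\delta(Vy)=y-p^{p-2}V(y^p)$ and $FdVy=dy$. Because $p\geq3$,
\[
(Vy)^{p-1}dVy=p^{p-2}V(y^{p-1}dy)=p^{p-3}Vd(y^p)=p^{p-2}dV(y^p).
\]
Thus $D(Vy)=0$.
\end{proof}

The map $\Phi$ of Theorem~\ref{A} is well defined because $s$ commutes with $d$. It is compatible with restriction, and on its last summand it equals $\iota_{n-1}$. By Theorem~\ref{HM}(1) and induction on $n$, the map $\Phi$ is always surjective, and it is bijective for all $n$ and $q$ if and only if $A$ is good.

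The following lemma extends the description of the kernel in \cite[Section~5]{Dav19} to all ideals and all degrees.

\begin{lemma}\label{kernel}
Let $I$ be any ideal in a $\delta$-ring $A$. For each $g\in I$, choose $\tilde g\in W(I)$ with first component $g$. Let $U_n\subseteq W_n\Omega^\bullet_A$ be the subgroup generated by the elements $V^j(\tilde g\,s(\omega))$ with $0\leq j<n$, $g\in I$ and $\omega\in\Omega^\bullet_A$. Then the kernel $K_n$ of $W_n\Omega^\bullet_A\to W_n\Omega^\bullet_{A/I}$ equals $U_n+dU_n$.
\end{lemma}

\begin{proof}
Clearly $U_n+dU_n\subseteq K_n$. For the converse we use induction on $n$, starting from $K_0=0$. The induction hypothesis and the relation $Vd=pdV$ show that $U_n+dU_n$ contains $K':=VK_{n-1}+dVK_{n-1}$. By Lemma~\ref{dg ideal}, it suffices to prove that $x\omega\in U_n+K'$ for $x\in W_n(I)$ and $\omega\in W_n\Omega^\bullet_A$.

Write $x=\tilde g+Vx'$ with $x'\in W_{n-1}(I)$. Then $V(x')\omega=V(x'F\omega)$ lies in $K'$. Since $\Phi$ is surjective, we can write $\omega=s(\omega_0)+V\omega_1+dV\omega_2$, and then
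\[
\tilde g\,\omega=\tilde g\,s(\omega_0)+V\big(F(\tilde g)\omega_1-F(d\tilde g)\omega_2\big)+dV\big(F(\tilde g)\omega_2\big).
\]
The first term lies in $U_n$ and the other two lie in $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $A=A'/I$, where $A'$ is a free $\delta$-ring over $\Zp$ and $I$ is stable under $\delta$. By Corollary~\ref{polynomial}, the map $\Phi$ is bijective for $A'$. By naturality $s(I)\subseteq W(I)$, so we may take $\tilde g=s(g)$ in Lemma~\ref{kernel}. Then $U_n=\sum_jV^js(I\Omega^\bullet_{A'})$. Thus $\Phi$ identifies the degree $q$ part of $K_n$ with the direct sum of the images of $I\Omega^q_{A'}\oplus I\Omega^{q-1}_{A'}$ in the groups $M^q_j(A')$. By \eqref{M quotient}, the map $\Phi$ is bijective for $A$.
\end{proof}

\begin{remark}\label{operators}
Write $\langle\alpha\rangle_j=V^js(\alpha)$. Then $R$ drops the last summand, $V\langle\alpha\rangle_j=\langle\alpha\rangle_{j+1}$, $d\langle\alpha\rangle_0=\langle d\alpha\rangle_0$ and $F\langle\alpha\rangle_0=\langle F\alpha\rangle_0$. For $i\leq j$, Lemma~\ref{Fs} and the projection formula give
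\begin{equation}\label{products}
\langle\alpha\rangle_i\langle\beta\rangle_j=p^i\big\langle F^{j-i}(\alpha)\beta\big\rangle_j,\qquad
\big(d\langle\alpha\rangle_i\big)\langle\beta\rangle_j=\big\langle F^{j-i}(d\alpha)\beta\big\rangle_j .
\end{equation}
Together with $FV=p$, $FdV=d$, $Vd=pdV$ and the Leibniz rule, these formulas determine the whole Witt complex.

For $A=W(k)$, multiplication by $p$ is bijective on $\Omega^r_A$ when $r\geq1$. So $M^1_j(A)$ is an extension of $A/p^jA$ by $\Omega^1_A$, and $M^q_j(A)=\Omega^q_A$ for $q\geq2$. This recovers \cite[Theorem~A]{Dav19}.
\end{remark}

\section{The de\thinspace Rham-Witt complex over $P/I$}\label{quotient section}

In this section $B=P/I$ is $p$-torsion-free, the notation is that of Theorem~\ref{B}, and $\Omega=\Omega^\bullet_P$. We regard $P$ as a $\delta$-ring by means of $\varphi$. The module $\Omega$ is free over $P$, so both $\Omega$ and $\Omega/I\Omega$ are $p$-torsion-free.

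Let $T_n\subseteq W_n\Omega^\bullet_P$ be the group of elements $t=\sum_{j<n}V^js(a_j)$ with $a_j\in\Omega$. It contains $W_n(P)$, and it is a subring by \eqref{products}. For $j<n$, let
\[
w_j=R^{n-1-j}F^j\colon W_n\Omega^\bullet_P\to\Omega
\]
be the $j$-th ghost map. It satisfies $dw_j=p^jw_jd$. For $t$ as above we write $t_j=w_j(t)$. Lemma~\ref{Fs} gives $t_j=\sum_{i\leq j}p^iF^{j-i}a_i$, that is,
\begin{equation}\label{ghost}
t_0=a_0,\qquad t_j=Ft_{j-1}+p^ja_j .
\end{equation}
In particular $t$ determines its coefficients $a_j$. We now apply Lemma~\ref{kernel} with $\tilde g=[g]$.

\begin{lemma}\label{U ghost}
We have $U_n=\{t\in T_n\mid t_j\in I\Omega\text{ for all }j<n\}$.
\end{lemma}

\begin{proof}
The generator $V^i([g]s(\omega))$ lies in $T_n$. Its $j$-th ghost component is $0$ for $j<i$, and is $p^ig^{p^{j-i}}F^{j-i}\omega$ for $j\geq i$. This proves one inclusion.

Conversely, suppose all $t_j$ lie in $I\Omega$, and let $a_i$ be the first non-zero coefficient of $t$. Then $p^ia_i=t_i\in I\Omega$, so $a_i=\sum g_\nu\omega_\nu$ with $g_\nu\in I$. Subtracting $\sum V^i([g_\nu]s(\omega_\nu))$ from $t$ makes the coefficients $a_0,\ldots,a_i$ vanish and keeps the ghost components in $I\Omega$. We conclude by descending induction on $i$.
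\end{proof}

Say that $\omega\in\Omega^{q-1}$ is \emph{$n$-divisible} if, in $\Omega/I\Omega$, the form $\omega$ is divisible by $p^n$ and $d\omega$ is divisible by $p^{2n}$. For such $\omega$, define
\[
\kappa(\omega)=(p^{-2n}d\omega,\ -p^{-n}\omega)\in M^q_n(B).
\]

\begin{lemma}\label{kappa}
The kernel of $\kappa$ is $J+Q_n$.
\end{lemma}

\begin{proof}
Clearly $\kappa(J)=0$, and $\kappa(p^{2n}\epsilon+p^nd\gamma)$ is the class of $-h_n(\epsilon,\gamma)$, which is zero. Conversely, suppose $\kappa(\omega)=0$. By \eqref{M quotient}, there are $\epsilon$ and $\gamma$ with $\omega\equiv p^{2n}\epsilon+p^nd\gamma$ and $d\omega\equiv p^{2n}d\epsilon$ modulo $I\Omega$. This says that $\omega-p^{2n}\epsilon-p^nd\gamma\in J$.
\end{proof}

\begin{lemma}\label{key}
Let $u=\sum_{j\leq n}V^js(a_j)$ and $v=\sum_{j\leq n}V^js(b_j)$ be elements of $U_{n+1}$, of degrees $q-1$ and $q$, such that $R(du-v)=0$. Then:
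\begin{enumerate}
\item $du-v=\iota_n(-b_n,a_n)$;
\item $u_{n-1}\in\Theta_{n-1}$;
\item $Fu_{n-1}$ is $n$-divisible, and $\kappa(Fu_{n-1})$ is the class of $(-b_n,a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $du-v=\Phi\big((-b_j,a_j)_j\big)$. By Theorem~\ref{A} for $P$, the hypothesis says that $(-b_j,a_j)=0$ in $M^q_j(P)$ for all $j<n$. This proves (1).

It also shows that $a_j\in p^j\Omega^{q-1}+d\Omega^{q-2}$ for $j<n$. By \eqref{ghost}, therefore, $u_j-Fu_{j-1}\in Q_j$ for $1\leq j<n$. Moreover, for $j<n$ we have $w_j(du-v)=0$, and so
\[
du_j=p^jw_j(du)=p^jv_j\in I\Omega .
\]
Thus $u_j\in J$ for $j<n$, and (2) follows by induction on $j$.

Finally, \eqref{ghost} gives
\begin{align*}
Fu_{n-1}&=u_n-p^na_n,\\
dFu_{n-1}&=pF(du_{n-1})=p^nFv_{n-1}=p^nv_n-p^{2n}b_n .
\end{align*}
Since $u_n$ and $v_n$ lie in $I\Omega$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
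By Lemma~\ref{kappa}, it suffices to show that the elements of $F\Theta_{n-1}$ are $n$-divisible and that $\kappa(F\Theta_{n-1})=N^q_n(B)$.

Lift a class in $N^q_n(B)$ to $(\alpha,\beta)\in M^q_n(P)$. Then $\iota_n(\alpha,\beta)\in K_{n+1}$, so Lemma~\ref{kernel} gives $u,v\in U_{n+1}$ with $\iota_n(\alpha,\beta)=du-v$. Lemma~\ref{key} applies to $u$ and $v$. Since $P$ is good, part (1) shows that $(\alpha,\beta)=(-b_n,a_n)$ in $M^q_n(P)$. By parts (2) and (3), the given class lies in $\kappa(F\Theta_{n-1})$.

Conversely, let $\theta\in\Theta_{n-1}$. By definition there are $\theta_0,\ldots,\theta_{n-1}\in J$ with $\theta_{n-1}=\theta$ and
\[
\theta_j-F\theta_{j-1}=p^j(p^j\epsilon_j+d\gamma_j)\qquad(1\leq j<n)
\]
for suitable $\epsilon_j$ and $\gamma_j$. Put $\epsilon_0=\theta_0$ and $\gamma_0=0$, and define
\[
u'=\sum_{j<n}V^js(p^j\epsilon_j+d\gamma_j),\qquad v'=\sum_{j<n}V^js(d\epsilon_j)
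\]
in $T_n$. Then $du'=v'$. By \eqref{ghost} we have $u'_j=\theta_j\in I\Omega$, and hence $p^jv'_j=d\theta_j\in I\Omega$. So $u'$ and $v'$ lie in $U_n$, by Lemma~\ref{U ghost}.

The map $R\colon U_{n+1}\to U_n$ is surjective, as one sees on generators. Lift $u'$ and $v'$ to $u,v\in U_{n+1}$. By Lemma~\ref{key}, the form $F\theta=Fu_{n-1}$ is $n$-divisible, and $\iota_n\kappa(F\theta)$ is the image of $du-v$ in $W_{n+1}\Omega^q_B$. This image is zero because $du-v\in K_{n+1}$. Thus $\kappa(F\theta)\in N^q_n(B)$.
\end{proof}

\section{Applications to regular rings, valuation rings and perfectoid rings}\label{applications}

When $q=1$ we have $F=\varphi$ and $Q_j=p^{2j}P$, and
\[
J/I^2=\ker\big(I/I^2\to\Omega^1_P\otimes_PB\big)=H_1(L_B).
\]

\begin{proposition}\label{divisible}
If $B$ is $p$-torsion-free and $H_1(L_B)$ is $p$-divisible, then $N^1_n(B)=0$ for all $n$.
\end{proposition}

\begin{proof}
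The hypothesis says that $J=I^2+p^2J$. Put $\mathfrak m=pP+I$ and
\[
\mathfrak b_j=I^2\mathfrak m^{2j}+p^{2j+2}J .
\]
Thus $\Theta_0=\mathfrak b_0$. Let $j\geq1$ and assume $\Theta_{j-1}\subseteq\mathfrak b_{j-1}$. We have $\varphi(\mathfrak m)\subseteq pP+I^p$ and $\mathfrak b_{j-1}\subseteq\mathfrak m^{2j}$. Since $p\geq3$, it follows that
\begin{equation}\label{estimate}
\varphi(\Theta_{j-1})\subseteq(pP+I^p)^{2j}\subseteq p^{2j}P+I^p\mathfrak m^{2j-1}\subseteq p^{2j}P+I^2\mathfrak m^{2j}.
\end{equation}
The right side is contained in $Q_j+J$, so $N^1_j(B)=0$ by Theorem~\ref{B}. Because $P/J$ is $p$-torsion-free, \eqref{estimate} also gives
\[
\Theta_j\subseteq J\cap\big(I^2\mathfrak m^{2j}+p^{2j}P\big)=I^2\mathfrak m^{2j}+p^{2j}J .
\]
As $p^{2j}J=p^{2j}I^2+p^{2j+2}J$, we get $\Theta_j\subseteq\mathfrak b_j$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
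(1) By Proposition~\ref{divisible}, we need only check that $H_1(L_B)$ is $p$-divisible in the three listed cases. In each of them $B$ is reduced and $p$-torsion-free; for perfectoid rings see \cite[Section~2.1]{CS24}. So for each minimal prime $\mathfrak p$, the ring $B_{\mathfrak p}$ is a field of characteristic zero, and $H_1(L_B)_{\mathfrak p}=0$.

In case (a), the map $\ZZ\to B$ is a local complete intersection homomorphism, so $H_2(L_B\otimes^L_BE)=0$ for every $B$-module $E$ by \cite[Theorem~1.2]{Avr99}. Taking $E=B/b$ shows that every non-zero-divisor $b$ acts injectively on $H_1(L_B)$. This module therefore embeds in its localization at the total ring of fractions, which is zero.

In case (b), we use the theorem of Gabber and Ramero that $H_1(L_{\mathcal O'/\mathcal O})$ is a torsion-free $\mathcal O'$-module for every extension of valuation rings $\mathcal O\subseteq\mathcal O'$ \cite[Section~6.5]{GR03}. Applied to $B\cap\QQ\subseteq B$, it again gives $H_1(L_B)=0$.

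In case (c), note first that a perfectoid ring is the quotient of $W(B^\flat)$ by a non-zero-divisor \cite[Lemma~3.10]{BMS18}, so it has the stated form. Consider the exact sequence
\[
H_1(L_A\otimes^L_AB)\to H_1(L_B)\to\mathfrak a/\mathfrak a^2 .
\]
The projective module $\mathfrak a/\mathfrak a^2$ embeds in the product of its localizations at the minimal primes of $B$, so the second map is zero. Since $A$ is smooth over $W(k)$, the first term is $H_1(L_{W(k)}\otimes^L_{W(k)}B)$. Multiplication by $p$ is invertible on $L_{W(k)}$, because $L_{W(k)}\otimes^L_\ZZ\FF_p=L_{k/\FF_p}=0$; this is the argument of Bhatt recorded in \cite[Section~2]{Dav19}. Hence $H_1(L_B)$ is a quotient of a $p$-divisible group.

(2) By Theorem~\ref{A} and Proposition~\ref{smooth}, it suffices to show that a $p$-torsion-free perfectoid ring $S$ is good. Degree one is part (1), so let $q\geq2$. The module $E=\Omega^1_S$ is a quotient of $\Omega^1_{W(S^\flat)}$, so it is $p$-divisible. Hence every class in $M^q_n(S)$ has the form $(\alpha,0)$. If $E_0\subseteq E$ is the $p$-power torsion submodule, then $E_0\otimes_SE=0$. So $\Omega^q_S=\bigwedge^q(E/E_0)$, and $p$ is invertible on this module. Since $F^nV^n\alpha=p^n\alpha$, the map $\iota_n$ is injective.
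\end{proof}

The divisibility condition is not necessary for exactness. The ring $\Zp[x]/(x^2)$ is a $\delta$-ring, and for it $H_1(L)=(x^3)/(x^4)\cong\Zp$.

The case of valuation rings has consequences for other rings. Part (1) below extends \cite[Introduction]{Dav19} and the corresponding application in the introduction of \cite{DP}.

\begin{corollary}\label{normal}
Let $B$ be $p$-torsion-free and let $n\geq1$.
\begin{enumerate}
\item If $p$ is not a unit in $B$, then $dV^n(1)\in W_{n+1}\Omega^1_B$ has order $p^n$.
\item If $B$ is a normal domain, then \eqref{star} is exact if and only if the map $V^n\colon\Omega^1_B\to W_{n+1}\Omega^1_B$ is injective. In particular it is exact if $\Omega^1_B$ has no $p$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose a prime $\mathfrak q$ containing $p$ and a minimal prime $\mathfrak p\subseteq\mathfrak q$. Then $p\notin\mathfrak p$. Let $\mathcal O$ be a valuation ring dominating $(B/\mathfrak p)_{\mathfrak q}$. Since $p^{n-1}\notin p^n\mathcal O$, exactness for $\mathcal O$ shows that $p^{n-1}dV^n(1)\neq0$. On the other hand $p^ndV^n(1)=V^nd(1)=0$.

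(2) Suppose $\iota_n(\alpha,b)=0$. Then $b\in p^n\mathcal O$ for every valuation ring $\mathcal O$ between $B$ and its fraction field, so $b\in p^nB$. Thus every class in $N^1_n(B)$ has the form $(\alpha',0)$, and such a class is zero only if $\alpha'=0$. The last assertion follows from $F^nV^n=p^n$.
\end{proof}

\section{Rings for which the sequence is not exact}\label{examples}

We now prove Theorem~\ref{D}. If $B$ is $p$-torsion-free, then $(\alpha,b)\mapsto(\alpha,p^{n-1}b)$ is an injective map $M^1_1(B)\to M^1_n(B)$, and it corresponds to $V^{n-1}$ under $\iota_1$ and $\iota_n$. So for parts (1) and (2) it is enough to show that $N^1_1(B)\neq0$.

The first example is the Jacobian ring of a member of the Dwork family. The obstruction is of the same kind as those to lifting Frobenius modulo $p^2$ studied by Zdanowicz \cite{Zda18}.

\begin{proposition}
Let $r=p+2$, let $P=\Zp[x_1,\ldots,x_r]$, and let
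\[
f=x_1^r+\cdots+x_r^r+p\,x_1\cdots x_r .
\]
Then $B=P/(\partial f/\partial x_1,\ldots,\partial f/\partial x_r)$ is a finite flat complete intersection over $\Zp$, and $N^1_1(B)\neq0$.
\end{proposition}

\begin{proof}
Since $r$ is a unit, $B/pB=\FF_p[x_1,\ldots,x_r]/(x_1^{p+1},\ldots,x_r^{p+1})$. Nakayama's lemma, applied to each graded piece, shows that $B$ is finite over $\Zp$, and $B$ is then local. The partial derivatives and $p$ form a system of parameters in the regular local ring $P_{(p,x_1,\ldots,x_r)}$, hence a regular sequence. So $B$ is a $p$-torsion-free complete intersection.

Euler's identity gives $f\in I$, so $f\in J$. Put $y=x_1\cdots x_r$. In $B$ we have $rx_i^r=-py$, so $x_i^{pr}\in p^2B$ and
\[
\varphi(f)\equiv py^p\pmod{p^2B}.
\]
But $y^p$ is non-zero in $B/pB$. Hence $\varphi(f)\notin I+p^2P$, and Theorem~\ref{B} shows that $N^1_1(B)\neq0$.
\end{proof}

For a normal domain, Corollary~\ref{normal} tells us to look for a non-zero form killed by $V$. The following mechanism appears in \cite[Section~6]{Dav19}, where it causes no failure because $p$ is invertible on $\Omega^1_{W(k)}$.

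\begin{lemma}\label{torsion form}
Let $A$ be a $\delta$-ring, and let $\xi\in A$ and $\omega\in\Omega^1_A$ satisfy $\xi\omega=0$. Then $V(\delta(\xi)F\omega)=0$ in $W_2\Omega^1_{A/\xi A}$.
\end{lemma}

\begin{proof}
In $W_2\Omega^1_A$ we have $0=s(\xi)s(\omega)=[\xi]s(\omega)+V(\delta(\xi)F\omega)$, and $[\xi]$ maps to zero in $W_2(A/\xi A)$.
\end{proof}

We build $A$ from a graph which has a long cycle $\gamma$ such that $p\gamma$ is a sum of short cycles. Put $m=p+1$ and $\ell=2pm+1$. Let
\[
G=(\ZZ/p)^\ell/\langle(1,\ldots,1)\rangle,
\]
and let $g_1,\ldots,g_\ell\in G$ be the images of the standard basis. Let $\Gamma$ be the graph with vertex set $G$ which has, for each $g\in G$ and each $i$, an edge of \emph{direction $i$} from $g$ to $g+g_i$. Let $C$ be its group of integral $1$-chains, with boundary map $\partial$. For $c\in C$, let $|c|$ be the sum of the absolute values of the coefficients. Let $\lambda\colon C\to\FF_p$ be the sum of the coefficients of the edges of direction $1$. Finally, let $\gamma\in C$ be the closed walk which starts at $0$ and takes the steps $g_1,\ldots,g_\ell$ in order. Thus $\lambda(\gamma)=1$.

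\begin{lemma}\label{graph}
\leavevmode
\begin{enumerate}
\item The chain $p\gamma$ is a sum of closed walks of length at most $m$.
\item If $\partial c=0$ and $|c|<\ell$, then $\lambda(c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The walk $p\gamma$ spells the word $(g_1\cdots g_\ell)^p$. Exchanging two adjacent letters changes the chain by a closed walk of length $4$. In this way we reach the word $g_1^p\cdots g_\ell^p$, which is a sum of closed walks of length $p$.

(2) Let $c_i$ be the sum of the coefficients of $c$ in direction $i$. From $\partial c=0$ we get $\sum c_ig_i=0$ in $G$, so all the $c_i$ are congruent modulo $p$. If $\lambda(c)\neq0$, then every $c_i$ is non-zero, and $|c|\geq\ell$.
\end{proof}

For $\mu$ in the lattice $\Lambda=\partial C$, put $\|\mu\|=\min\{|c|:\partial c=\mu\}$. Define
\[
A=\bigoplus_{\mu\in\Lambda,\ j\geq\|\mu\|}\Zp\,z^jt^\mu\ \subseteq\ \Zp[z][\Lambda],\qquad \xi=p-z^\ell,\qquad B=A/\xi A .
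\]
The ring $A$ is generated by $z$ and the elements $y_e=zt^{\partial e}$, where $e$ runs over the edges and their negatives. It is the toric ring of the symmetric edge polytope of $\Gamma$, in the sense of \cite{MHNOH}. We make it a $\delta$-ring by letting $\varphi$ raise each monomial $z^jt^\mu$ to the $p$-th power.

\begin{proposition}
The ring $B$ is a $p$-torsion-free normal Gorenstein domain, and $V\colon\Omega^1_B\to W_2\Omega^1_B$ is not injective. In particular $N^1_1(B)\neq0$.
\end{proposition}

\begin{proof}
Let $\mathcal O=\Zp[\pi]$ with $\pi^\ell=p$. This is a discrete valuation ring; write $K$ for its fraction field and $v$ for the valuation with $v(\pi)=1$. The ring $A$ is free over $\Zp[z]$ on the monomials $z^{\|\mu\|}t^\mu$, so
\[
B=\bigoplus_{\mu\in\Lambda}\pi^{\|\mu\|}\mathcal O\,t^\mu\subseteq K[\Lambda].
\]
In particular $B$ is a domain of characteristic zero.

The incidence matrix of a directed graph is totally unimodular. So linear programming duality \cite[Chapter~19]{Sch86} gives $\|\mu\|=\max_\chi\chi(\mu)$, where $\chi$ runs over the finitely many homomorphisms $\Lambda\to\ZZ$ with $|\chi(\partial e)|\leq1$ for all edges $e$. Thus $B$ is the subring of the normal domain $K[\Lambda]$ on which the valuations
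\[
\textstyle\sum c_\mu t^\mu\mapsto\min_\mu\big(v(c_\mu)-\chi(\mu)\big)
\]
are all non-negative. Hence $B$ is normal.

The same formula shows that the exponents of $A$ are the lattice points of a rational polyhedral cone, and that the interior lattice points correspond to the monomials in $zA$. By the theorems of Hochster and Danilov--Stanley \cite[Theorem~6.3.5]{BH93}, the fibres of $A$ over $\Zp$ are Gorenstein. So $A$ and $B=A/\xi A$ are Gorenstein.

We next construct a torsion form. For $j\geq2$, put
\[
\omega_j(e)=z^{j-2}y_{-e}\,dy_e-z^{j-1}dz\in\Omega^1_A .
\]
Since $y_ey_{-e}=z^2$, we have $\omega_j(-e)=-\omega_j(e)$, so $\omega_j$ extends to a homomorphism $C\to\Omega^1_A$. We have $z\omega_j=\omega_{j+1}$ and $F\omega_j=\omega_{pj}$. If $c=e_1+\cdots+e_l$ is a closed walk with $l\geq2$, then $\prod_iy_{e_i}=z^l$, and the product with the $i$-th factor omitted is $z^{l-2}y_{-e_i}$. Differentiating the first equation gives $\omega_l(c)=0$. Hence $\omega_j(c)=0$ for all $j\geq l$.

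Put $\omega=\omega_m(\gamma)$. Then $p\omega=0$ by Lemma~\ref{graph}(1), and $z^\ell\omega=\omega_{m+\ell}(\gamma)=0$. So $\xi\omega=0$. The image of $p\delta(\xi)=\varphi(\xi)-\xi^p$ in $B$ is $p-p^p$, so the image of $\delta(\xi)$ is the unit $1-p^{p-1}\in\Zp$. By Lemma~\ref{torsion form},
\[
V(F\omega)=0\quad\text{in }W_2\Omega^1_B .
\]

It remains to show that $F\omega=\omega_{pm}(\gamma)$ is non-zero in $\Omega^1_B$. Let $\bar A$ be the quotient of $A/pA$ by the monomials $z^jt^\mu$ with $j>pm$. Since $\ell>pm$, it is a quotient of $B$. Define an $\FF_p$-linear map $D\colon\bar A\to\bar A$ on the remaining monomials by
\[
D(z^jt^\mu)=\lambda(c)\,z^jt^\mu,\qquad\text{where }\partial c=\mu\text{ and }|c|\leq j .
\]
Two choices of $c$ differ by a cycle $c'$ with $|c'|\leq2pm<\ell$, so $D$ is well defined by Lemma~\ref{graph}(2). It is a derivation, because chains chosen for two monomials add up to a valid choice for their product. We have $Dz=0$ and $Dy_e=\lambda(e)y_e$. So the induced map $\Omega^1_B\to\bar A$ sends $\omega_{pm}(\gamma)$ to $\lambda(\gamma)z^{pm}=z^{pm}$, which is non-zero.
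\end{proof}

The following example completes the proof of Theorem~\ref{D}.

\begin{example}
Let $P=\Zp[x]$ and $B=P/(x^p-p)$, a discrete valuation ring, and take $q=2$. Since $\Omega^2_P=0$, the form $\theta=(x^p-p)\,dx$ lies in $J$. Modulo $I\Omega^1_P$ we have
\[
F\theta=(x^{p^2}-p)x^{p-1}dx\equiv(p^p-p)x^{p-1}dx .
\]
Suppose that $F\theta\in J+Q_1=I\Omega^1_P+p^2\Omega^1_P+p\,dP$. Dividing by $p$ in $\Omega^1_P/I\Omega^1_P$ and then reducing modulo $p$, we find that $x^{p-1}$ is congruent modulo $x^p$ to a derivative in $\FF_p[x]$. This is impossible, so $N^2_1(B)\neq0$ by Theorem~\ref{B}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Avr99}
L.~L. Avramov, Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology, \emph{Ann. of Math.} 150 (1999), 455--487.

\bibitem{BLM21}
B.~Bhatt, J.~Lurie and A.~Mathew, Revisiting the de Rham-Witt complex, \emph{Ast\'erisque} 424 (2021).

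\bibitem{BMS18}
B.~Bhatt, M.~Morrow and P.~Scholze, Integral $p$-adic Hodge theory, \emph{Publ. Math. IH\'ES} 128 (2018), 219--397.

\bibitem{BS22}
B.~Bhatt and P.~Scholze, Prisms and prismatic cohomology, \emph{Ann. of Math.} 196 (2022), 1135--1275.

\bibitem{BH93}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CS24}
K.~\v{C}esnavi\v{c}ius and P.~Scholze, Purity for flat cohomology, \emph{Ann. of Math.} 199 (2024), 51--180.

\bibitem{Dav19}
C.~Davis, On the $p$-typical de Rham-Witt complex over $W(k)$, \emph{Algebra Number Theory} 13 (2019), no.~7; arXiv:1706.05675.

\bibitem{DP}
C.~Davis and I.~Patchkoria, On the de Rham-Witt complex over perfectoid rings, arXiv:2003.03911.

\bibitem{GR03}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GH06}
T.~Geisser and L.~Hesselholt, The de Rham-Witt complex and $p$-adic vanishing cycles, \emph{J. Amer. Math. Soc.} 19 (2006), 1--36.

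\bibitem{Hes06}
L.~Hesselholt, On the topological cyclic homology of the algebraic closure of a local field, \emph{Contemp. Math.} 399 (2006), 133--162.

\bibitem{Hes15}
L.~Hesselholt, The big de Rham-Witt complex, \emph{Acta Math.} 214 (2015), 135--207.

\bibitem{HM03}
L.~Hesselholt and I.~Madsen, On the $K$-theory of local fields, \emph{Ann. of Math.} 158 (2003), 1--113.

\bibitem{HM04}
L.~Hesselholt and I.~Madsen, On the de Rham-Witt complex in mixed characteristic, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 1--43.

\bibitem{Ill79}
L.~Illusie, Complexe de de Rham-Witt et cohomologie cristalline, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 501--661.

\bibitem{Joy85}
A.~Joyal, $\delta$-anneaux et vecteurs de Witt, \emph{C. R. Math. Rep. Acad. Sci. Canada} 7 (1985), 177--182.

\bibitem{MHNOH}
T.~Matsui, A.~Higashitani, Y.~Nagazawa, H.~Ohsugi and T.~Hibi, Roots of Ehrhart polynomials arising from graphs, \emph{J. Algebraic Combin.} 34 (2011), 721--749.

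\bibitem{Sch86}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{Zda18}
M.~Zdanowicz, Liftability of singularities and their Frobenius morphism modulo $p^2$, arXiv:1603.05104.

\end{thebibliography}

\end{document}
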